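\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\QS}{\mathrm{Homeo}_{qs}(S^1)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\bk}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\TT}{\mathcal{T}(1)}

\begin{document}
\title[Vertical integration of the Velling-Kirillov form]
{An elementary proof of Teo's theorem on the Velling-Kirillov and
Weil-Petersson metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teo proved that integrating the square of the Velling-Kirillov form over the
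fibers of the Teichm\"uller curve yields the Weil-Petersson form, both on the
universal Teichm\"uller space and on the Teichm\"uller spaces of cofinite
Fuchsian groups. We deduce this from Tonelli's theorem and the binomial series
for $(1-x)^{-4}$. One argument covers all Fuchsian groups, and it needs neither
lattice point asymptotics nor the resolvent of the Laplacian. We also give a
short derivation of the Velling-Kirillov metric from the spherical area.
\end{abstract}
\maketitle

\section{Introduction}

The universal Teichm\"uller curve $\TT$ is a family of discs over the universal
Teichm\"uller space $T(1)$. Its points can be viewed as normalized univalent
functions $f$ on the unit disc $\Delta$. Building on work of Velling \cite{Ve},
Teo \cite{Teo} showed that the second variation of the spherical area of
$f(\Delta)$ at $f=\id$, in the direction $u=\sum_{n\geq1}a_nz^{n+1}$, is $2\pi$
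times
\[
\|u\|_{VK}^2=\sum_{n=1}^\infty n|a_n|^2 .
\]
Right translations turn this Hermitian form into the Velling-Kirillov metric on
$\TT$, which extends Kirillov's metric on $S^1\bk\Diff_+(S^1)$ \cite{Ki,KY}.
Denote its symplectic form by $\kappa$. The main theorem of \cite{Teo} is the
identity
\begin{equation}\label{main}
\iint\limits_{\text{fiber}}\kappa\wedge\kappa=\omega_{WP},
\end{equation}
where $\omega_{WP}$ is the Weil-Petersson form. It is proved there for
$\TT\to T(1)$, on tangent vectors of Sobolev class $H^{3/2}$, and for the
Teichm\"uller curve $\mathcal F(\Ga)\to T(\Ga)$ of a cofinite Fuchsian group
$\Ga$.

Teo reduces \eqref{main} to finding the mean squares of the Taylor coefficients
of a quadratic differential, as the center of the expansion runs over the fiber.
For $T(1)$, their generating function is evaluated by a chain of substitutions
in a triple integral of a double series. For cofinite $\Ga$, the computation is
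repeated with regularized integrals, which rely on Patterson's lattice point
theorem \cite{Pa}. A second route is due to Takhtajan and Teo
\cite[Section 5]{TT}. They identify $\kappa$ with a multiple of the Chern form
of the vertical tangent bundle, and compute the fiber integrals of all its powers
through the resolvent kernel of the hyperbolic Laplacian, as Wolpert \cite{Wo}
had done for compact surfaces.

We show that no such computation is needed for \eqref{main}. The generating
function is the integral of the squared pointwise norm of the differential
against a kernel that depends only on hyperbolic distance. Such a kernel is
symmetric, so Tonelli's theorem gives the integral over $\Ga\bk\Delta$ at once.
This yields the mean squares (Theorem \ref{coefficients}) and the identity
\eqref{main} (Theorem \ref{vertical}) for every Fuchsian group. It also shows
that the fiber integral is finite exactly on vectors of finite Weil-Petersson
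norm. The reduction to Taylor coefficients, the idea of treating them together in
a power series, and the final telescoping sum come from \cite{Teo}, but no result
of \cite{Teo} or \cite{TT} is assumed.

Section 2 recalls the classical theory needed to state \eqref{main}. In Section 3
we obtain the second variation of the spherical area from Stokes' formula. In
Section 4 we prove \eqref{main}. That section uses only the right invariance of
the metric and the above formula for $\|u\|_{VK}$.

\section{Teichm\"uller Spaces and Teichm\"uller Curves}

\subsection{Classical background}\label{background}
The facts in this subsection can be found in \cite{Bers,Lehto,Nag2}. Put
$\Delta^*=\hat\C\setminus\ov\Delta$, and let $dA_H=4(1-|z|^2)^{-2}dxdy$ be the
hyperbolic area on $\Delta$. Let $A_\infty(\Delta)$ be the space of holomorphic
functions $Q$ on $\Delta$ with
\[
\|Q\|_\infty=\sup_{z\in\Delta}|Q(z)|(1-|z|^2)^2<\infty .
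\]
The group $\PSU(1,1)$ acts on it isometrically by
$\si^*Q=(Q\circ\si)(\si')^2$.

For $\mu$ in the open unit ball of $L^\infty(\Delta^*)$, let $w^\mu$ be the
quasiconformal map of $\hat\C$ that has Beltrami coefficient $\mu$ on $\Delta^*$,
is conformal on $\Delta$, and is $z+O(z^3)$ at $0$. The Bers embedding identifies
the point $[\mu]\in T(1)$ with the Schwarzian derivative
$\mathcal S(w^\mu|_\Delta)$, and $T(1)$ with an open subset of
$A_\infty(\Delta)$. The universal Teichm\"uller curve is
\[
\TT=\{([\mu],\zeta):[\mu]\in T(1),\ \zeta\in w^\mu(\Delta^*)\},
\]
with projection $p$ onto $T(1)$ and complex coordinates
$\mathcal S(w^\mu|_\Delta)$ and $c=1/\zeta$. We represent $([\mu],\zeta)$ by the
function
\[
f=\frac{w^\mu}{1-cw^\mu}\Big|_\Delta=z+cz^2+\cdots .
\]
Thus $\TT$ is the set of bounded univalent functions $f=z+\cdots$ on $\Delta$
that extend quasiconformally to $\hat\C$. The coordinates of $f$ are
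$p(f)=\mathcal S(f)$ and $c=f''(0)/2$, and the origin is $f=\id$.

Given $f$, map $\Delta^*$ conformally onto the exterior of $f(\Delta)$ by a map
$g$ fixing $\infty$. The conformal welding theorem says that
$f\mapsto g^{-1}\circ f|_{S^1}$ is a bijection of $\TT$ onto $S^1\bk\QS$, the
orientation preserving quasisymmetric homeomorphisms of the circle modulo
post-composition with rotations. Pre-composition with $\si\in\QS$ defines the
right translation $R_\si$. It is a biholomorphic map of $\TT$ covering a
biholomorphic map of $T(1)$. This action is transitive, and the stabilizer of the
origin consists of the rotations.

Let $\Ga\subset\PSU(1,1)$ be any Fuchsian group. The $\Ga$-invariant Beltrami
coefficients $\mu$ define the submanifold $T(\Ga)\subset T(1)$. For such $\mu$
and $\g\in\Ga$, the map $\g^\mu=w^\mu\circ\g\circ(w^\mu)^{-1}$ is a M\"obius
transformation, and $\g$ acts on $p^{-1}(T(\Ga))$ by
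$([\mu],\zeta)\mapsto([\mu],\g^\mu(\zeta))$. The quotient is the Teichm\"uller
curve $\mathcal F(\Ga)$, regarded as an orbifold if $\Ga$ has torsion. For the
trivial group it is $\TT$.

The base point can be changed as follows. If $\si$ is a welding of a point over
$[\mu]\in T(\Ga)$, then $\Ga'=\si\Ga\si^{-1}$ is Fuchsian, and $R_\si$ induces an
isomorphism from $\mathcal F(\Ga')\to T(\Ga')$ to $\mathcal F(\Ga)\to T(\Ga)$
taking the origin of $T(\Ga')$ to $[\mu]$.

\subsection{Translations by M\"obius transformations}

\begin{lemma}\label{Koebe}
For $\si\in\PSU(1,1)$, the translation $R_\si$ is the Koebe transform
\begin{equation}\label{R}
R_\si f=\frac{f\circ\si-f(\si(0))}{(f\circ\si)'(0)},
\end{equation}
and $p\circ R_\si=\si^*\circ p$. Each $\g\in\Ga$ acts on $p^{-1}(T(\Ga))$ as
$R_{\g^{-1}}$.
\end{lemma}

\begin{proof}
The right side of \eqref{R} is $L\circ f\circ\si$ with $L$ affine. Its exterior
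map is $L\circ g$, so its welding is $g^{-1}\circ f\circ\si$. This proves
\eqref{R}, and the chain rule gives $\mathcal S(R_\si f)=\si^*\mathcal S(f)$.
For the last statement, write $f=M\circ w^\mu$, where $M$ is a M\"obius
transformation with pole $\zeta$. Then
$f\circ\g^{-1}=M\circ(\g^\mu)^{-1}\circ w^\mu$, and $M\circ(\g^\mu)^{-1}$ has
pole $\g^\mu(\zeta)$.
\end{proof}

\subsection{Tangent vectors and the Weil-Petersson metric}
The velocity $u$ of a curve $f^t$ in $\TT$ at $f^0=\id$, and its projection $Q$
to $T(1)$, have the form
\begin{equation}\label{tangent}
u=\sum_{n=1}^\infty a_nz^{n+1},\qquad
Q=u'''=\sum_{n=2}^\infty(n^3-n)a_nz^{n-2}.
\end{equation}
The vertical vectors are the multiples of $z^2$. The tangent space to $T(\Ga)$ at
the origin is
$A_\infty(\Delta,\Ga)=\{Q\in A_\infty(\Delta):\g^*Q=Q\text{ for all }\g\in\Ga\}$.

Fix a Dirichlet polygon $F\subset\Delta$ for $\Ga$, with $F=\Delta$ if $\Ga$ is
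trivial. Its translates tile $\Delta$ up to a null set. For
$Q\in A_\infty(\Delta,\Ga)$ the function
\[
h(z)=|Q(z)|^2(1-|z|^2)^4
\]
is bounded and $\Ga$-invariant. The Weil-Petersson norm, normalized as in
\cite{Teo}, is
\begin{equation}\label{WP}
\|Q\|_{WP}^2=\frac14\iint\limits_F|Q|^2(1-|z|^2)^2dxdy
=\frac1{16}\iint\limits_Fh\,dA_H .
\end{equation}
At other points of $T(\Ga)$ it is defined by changing the base point. If $\Ga$ is
cofinite, the norm is always finite. If $\Ga$ is trivial, \eqref{WP} equals
$\frac\pi2\sum(n^3-n)|a_n|^2$, which is finite exactly when $u\in H^{3/2}$
(cf.\ \cite{NV}).

The $(1,1)$ form of a Hermitian metric will be normalized to take the value
$\frac i2\|X\|^2$ on $(X,\bar X)$. On a complex curve it is then the area form.

\section{Spherical Area and the Velling-Kirillov Metric}

\subsection{The second variation}
The spherical area of $f(\Delta)$ is
\begin{equation}\label{area}
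A_S(f)=\iint\limits_\Delta\frac{4|f'|^2}{(1+|f|^2)^2}\,dxdy .
\end{equation}
To justify differentiating it, let $B$ be the Banach algebra of functions
$\varphi$ that are continuous on $\ov\Delta$, holomorphic on $\Delta$, and have
finite Dirichlet integral $D(\varphi)=\iint_\Delta|\varphi'|^2dxdy$, with the
norm $\sup|\varphi|+D(\varphi)^{1/2}$. Recall that
$D(\sum b_nz^n)=\pi\sum n|b_n|^2$. Hence the Fej\'er means of $\varphi$ converge
to $\varphi$ in $B$ and have no larger norm. The integral \eqref{area} is a
smooth function of $f\in B$, because $f\mapsto|f'|^2\in L^1(\Delta)$ is a bounded
quadratic map and $f\mapsto(1+|f|^2)^{-2}\in C(\ov\Delta)$ is smooth.

\begin{lemma}\label{regular}
Near the origin of $\TT$, $f\mapsto f/z$ is a holomorphic map into $B$.
\end{lemma}

\begin{proof}
By the Ahlfors-Weill theorem \cite{AW}, every $Q$ with $\|Q\|_\infty<2$ equals
$\mathcal S(w^\mu|_\Delta)$ for some $\mu$ with $\sup|\mu|=\|Q\|_\infty/2$. By
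compactness of normalized quasiconformal maps, $w^\mu\to\id$ uniformly on
$\ov\Delta$ as $\sup|\mu|\to0$. So $|f|\leq2$ for all $f$ near the origin. For
these $f$ we have $|f/z|\leq2$ and $D(f/z)\leq D(f)=\Area f(\Delta)\leq4\pi$.
Each Taylor coefficient of $f$ is a polynomial in $c$ and the Taylor coefficients
of $\mathcal S(f)$. The Fej\'er means of $f/z$ are therefore uniformly bounded
holomorphic maps into $B$. By Cauchy's formula their pointwise limit is
holomorphic.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4 and Section 3.2]{Teo}}]\label{variation}
Let $f^t$ be a $C^2$ curve in $\TT$ with $f^0=\id$ and initial velocity
$u=\sum_{n\geq1}a_nz^{n+1}$. Then
\[
\frac d{dt}A_S(f^t)\Big|_{t=0}=0,\qquad
\frac{d^2}{dt^2}A_S(f^t)\Big|_{t=0}=2\pi\sum_{n=1}^\infty n|a_n|^2<\infty .
\]
\end{theorem}

\begin{proof}
Consider the smooth function $\mathcal A(\varphi)=A_S(ze^\varphi)$ on
$\{\varphi\in B:\varphi(0)=0\}$. The spherical area form on the $\zeta$-plane has
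the smooth primitive
\[
\frac{2|\zeta|^2}{1+|\zeta|^2}\,d\arg\zeta=(1+\tanh\log|\zeta|)\,d\arg\zeta .
\]
Let $\varphi=\alpha+i\beta$ be a polynomial with $\varphi(0)=0$. On $S^1$ we have
$\oint\alpha\,d\theta=\oint d\beta=0$ and $\oint\alpha\,d\beta=D(\varphi)$. Since
$\tanh x=x+O(x^3)$, Stokes' formula gives
\[
\mathcal A(t\varphi)=\oint_{S^1}(1+\tanh t\alpha)(d\theta+t\,d\beta)
=2\pi+t^2D(\varphi)+O(t^3).
\]
Polynomials are dense, so $0$ is a critical point of $\mathcal A$ with Hessian
$2D$. By Lemma \ref{regular}, $\log(f^t/z)$ is a $C^2$ curve in $B$ for small
$t$, with initial velocity $u/z=\sum a_nz^n$. The chain rule finishes the proof.
\end{proof}

\begin{remark}
Writing spherical area as a boundary integral is the classical device behind the
Ahlfors-Shimizu characteristic. According to \cite{Teo}, the vanishing of the
first variation and the positivity of the second, along the lines
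$\mathcal S(f^t)=tQ$, $c=0$, are due to Velling \cite{Ve}.
\end{remark}

\subsection{The metric}
By \eqref{R}, a rotation multiplies each $a_n$ by a number of modulus one. Hence
\begin{equation}\label{VK}
\|u\|_{VK}^2=\sum_{n=1}^\infty n|a_n|^2
\end{equation}
extends uniquely to a Hermitian metric on $\TT$ invariant under all $R_\si$. This
is the Velling-Kirillov metric, and $\kappa$ is its $(1,1)$ form. (We shall not
need the fact that $\kappa$ is closed.) By Lemma \ref{Koebe}, $\kappa$ descends
to $\mathcal F(\Ga)$ for every $\Ga$.

At the origin, the lift of $Q$ orthogonal to the fiber is the vector $u$ in
\eqref{tangent} with $a_1=0$. Its squared norm is Velling's Hermitian form
\[
\|Q\|_S^2=\sum_{n=2}^\infty n|a_n|^2 .
\]

\begin{corollary}[\cite{Teo}]
The Velling-Kirillov metric induces Kirillov's metric on $S^1\bk\Diff_+(S^1)$,
that is, the right invariant metric in which the real vector field
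$v=\sum c_ne^{in\theta}\frac\partial{\partial\theta}$ has squared norm
$\sum_{n\geq1}n|c_n|^2$.
\end{corollary}

\begin{proof}
Let $\si^t=(g^t)^{-1}\circ f^t$ be the flow of $v$. Uniformly on $S^1$,
\[
g^t=f^t\circ(\si^t)^{-1}=z+t\Bigl(u-i\sum_nc_nz^{n+1}\Bigr)+o(t).
\]
The Fourier series of $g^t$ contains no $z^k$ with $k\geq2$. So $a_n=ic_n$ for
$n\geq1$, a relation known from \cite{Ki,Nag}.
\end{proof}

\section{Vertical Integration}

\subsection{The integrand}
For tangent vectors $X,Y$ at a point of $T(\Ga)$, choose lifts $\hat X,\hat Y$
along the fiber of $\mathcal F(\Ga)$ and put
\[
\omega(X,Y)=\iint\limits_{\text{fiber}}
(\kappa\wedge\kappa)(\hat X,\hat Y,\cdot\,,\cdot),\qquad
\|Q\|_V^2=-2i\,\omega(Q,\bar Q).
\]
The integrand does not depend on the lifts, since the fiber has real dimension
two. We take the lifts orthogonal to the fiber. The integrand is then
\begin{equation}\label{integrand}
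2\kappa(\hat X,\hat Y)\,\kappa|_{\text{fiber}} .
\end{equation}
For $w\in\Delta$ and $Q\in A_\infty(\Delta)$, write
\[
\g_w(z)=\frac{z+w}{1+\bar wz},\qquad
Q_w=\g_w^*Q=\sum_{n=2}^\infty(n^3-n)a_n^wz^{n-2}.
\]

\begin{lemma}[{\cite[Section 4]{Teo}}]\label{reduction}
For $Q\in A_\infty(\Delta,\Ga)$,
\[
\|Q\|_V^2=\frac12\iint\limits_F\|Q_w\|_S^2\,dA_H(w)
=\frac12\sum_{n=2}^\infty n\iint\limits_F|a_n^w|^2dA_H(w).
\]
\end{lemma}

\begin{proof}
The fiber of $\TT$ over the origin consists of the maps $f_w=z/(1-\bar wz)$,
$w\in\Delta$. Comparing poles in \eqref{R}, we get $R_\si f_w=f_{\si^{-1}(w)}$
for $\si\in\PSU(1,1)$. So $F$ parametrizes the fiber of $\mathcal F(\Ga)$, and
the metric on the fiber is $\PSU(1,1)$-invariant. It equals $|dw|^2$ at $w=0$ by
\eqref{VK}, so its area element $\kappa|_{\text{fiber}}$ is $\frac14dA_H(w)$.

The isometry $R_{\g_w}$ preserves the fiber, takes $f_w$ to $\id$ and covers
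$\g_w^*$. It therefore takes the orthogonal lift of $Q$ at $f_w$ to the
orthogonal lift of $Q_w$ at $\id$. Hence
$\kappa(\hat Q,\ov{\hat Q})=\frac i2\|Q_w\|_S^2$ at $f_w$. Now substitute in
\eqref{integrand}.
\end{proof}

\subsection{The integral}

\begin{lemma}\label{symmetry}
Let $h\geq0$ be a $\Ga$-invariant Borel function on $\Delta$, and let $k\geq0$ be
a Borel function on $[0,1)$. Then
\[
\iint\limits_F\iint\limits_\Delta h(\g_w(z))\,k(|z|)\,dA_H(z)\,dA_H(w)
=\iint\limits_Fh\,dA_H\;\iint\limits_\Delta k(|z|)\,dA_H(z).
\]
\end{lemma}

\begin{proof}
The kernel $K(z,w)=k\bigl(\bigl|\frac{z-w}{1-\bar wz}\bigr|\bigr)$ is symmetric
and $\PSU(1,1)$-invariant, and $K(\g_w(z),w)=k(|z|)$. So the left side is the
integral of $h(z)K(z,w)$ over $(z,w)\in\Delta\times F$. By symmetry, the right
side is the integral of the same function over $F\times\Delta$. For each
$\g\in\Ga$, the map $(z,w)\mapsto(\g^{-1}z,\g^{-1}w)$ preserves this function and
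the measure, and takes $\g F\times F$ to $F\times\g^{-1}F$. Summing over $\g$
shows that the two integrals agree. Everything is nonnegative, so Tonelli's
theorem justifies each step.
\end{proof}

\begin{theorem}\label{coefficients}
Let $\Ga$ be any Fuchsian group, and let $Q\in A_\infty(\Delta,\Ga)$ have finite
Weil-Petersson norm. Then for all $n\geq2$,
\[
I_n:=\iint\limits_F|a_n^w|^2dA_H(w)=\frac8{3(n^3-n)}\|Q\|_{WP}^2 .
\]
\end{theorem}

\begin{proof}
Take $h=|Q|^2(1-|z|^2)^4$, so that $h(\g_w(z))=|Q_w(z)|^2(1-|z|^2)^4$. Fix
$0<r<1$, and take $k(s)=\frac14(1-s^2)^{-2}$ for $s<r$ and $k(s)=0$ otherwise. By
\eqref{WP}, Lemma \ref{symmetry} reads
\[
\iint\limits_F\Biggl(\,\iint\limits_{|z|<r}|Q_w(z)|^2dxdy\Biggr)dA_H(w)
=16\|Q\|_{WP}^2\iint\limits_{|z|<r}\frac{dxdy}{(1-|z|^2)^4}.
\]
On the left, use the orthogonality of the powers of $z$. On the right, use
$(1-|z|^2)^{-4}=\sum_{n\geq2}\frac{n^3-n}6|z|^{2n-4}$. The result is
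\[
\sum_{n=2}^\infty(n^3-n)^2I_n\,\frac{\pi r^{2n-2}}{n-1}
=16\|Q\|_{WP}^2\sum_{n=2}^\infty\frac{n^3-n}6\,\frac{\pi r^{2n-2}}{n-1}.
\]
The right side is finite for all $r<1$. Hence every $I_n$ is finite, and the two
power series have the same coefficients.
\end{proof}

\begin{theorem}\label{vertical}
Let $\Ga$ be any Fuchsian group. Every tangent vector $Q$, at every point of
$T(\Ga)$, satisfies
\[
\|Q\|_V^2=\|Q\|_{WP}^2\in[0,\infty].
\]
On vectors of finite norm, the fiber integral of $\kappa\wedge\kappa$ converges
absolutely and equals $\omega_{WP}$. In particular, \eqref{main} holds on the
$H^{3/2}$ tangent vectors of $T(1)$, and on all tangent vectors of $T(\Ga)$ when
$\Ga$ is cofinite.
\end{theorem}

\begin{proof}
A change of base point preserves $\kappa$, the fibration and the Weil-Petersson
norm. So we may work at the origin. If $\|Q\|_{WP}<\infty$, then Lemma
\ref{reduction} and Theorem \ref{coefficients} give
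\[
\|Q\|_V^2=\frac12\sum_{n=2}^\infty nI_n
=\frac43\|Q\|_{WP}^2\sum_{n=2}^\infty\frac1{n^2-1}=\|Q\|_{WP}^2 .
\]
If $\|Q\|_{WP}=\infty$, the term $n=2$ in Lemma \ref{reduction} is already
infinite, because $36|a_2^w|^2=|Q_w(0)|^2=h(w)$. Finally, the orthogonal lift is
complex linear, so $\kappa(\hat X,\hat Y)$ in \eqref{integrand} is the $(1,1)$
form of the Hermitian form $Q\mapsto\|Q_w\|_S^2$. The Cauchy-Schwarz inequality
gives absolute convergence, and polarization gives $\omega=\omega_{WP}$.
\end{proof}

\begin{remark}
Lemma \ref{symmetry} is the standard unfolding of a point-pair invariant in the
sense of Selberg \cite{Se}. The resolvent kernel in \cite{Wo,TT} is one such
invariant. Those proofs must identify it as the kernel that represents the form
being integrated, a step that varying $r$ makes unnecessary. Theorem
\ref{coefficients} also has a classical interpretation. The $a_n^w$ are, up to
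constants, the coefficients of Petersson's elliptic expansion of $Q$ (see
\cite{IO}), and the theorem expresses the norms of the weight vectors in
Bargmann's discrete series of lowest weight $4$ \cite{Ba}.
\end{remark}

\begin{remark}
For cofinite $\Ga$, \cite[Theorem 4.9]{Teo} states Theorem \ref{coefficients}
with $I_n$ replaced by Velling's regularized integral
\[
\lim_{r\to1^-}\frac{\Area_H(F)}{\Area_H(\Delta_r)}
\iint\limits_{\Delta_r}|a_n^w|^2dA_H(w),\qquad\Delta_r=\{|w|<r\}.
\]
This form is not needed for \eqref{main}, but it follows from ours. Let
$N_r(w)=\#\{\g\in\Ga:\g(w)\in\Delta_r\}$. Patterson's theorem \cite{Pa} says that
$N_r/\Area_H(\Delta_r)\to1/\Area_H(F)$ pointwise. These functions are probability
densities on $F$, so by Scheff\'e's lemma they converge in $L^1(F,dA_H)$. The
function $|a_n^w|$ is bounded, since $\|Q_w\|_\infty=\|Q\|_\infty$. It is
$\Ga$-invariant, since $\g_{\g(w)}^{-1}\circ\g\circ\g_w$ is a rotation. Thus the
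integral over $\Delta_r$ equals $\iint_F|a_n^w|^2N_r\,dA_H$, and the limit is
$I_n$.
\end{remark}

\begin{thebibliography}{Nag93}

\bibitem[AW62]{AW}
L.~Ahlfors and G.~Weill, \emph{A uniqueness theorem for Beltrami equations},
Proc. Amer. Math. Soc. \textbf{13} (1962), 975--978.

\bibitem[Bar47]{Ba}
V.~Bargmann, \emph{Irreducible unitary representations of the Lorentz group},
Ann. of Math. (2) \textbf{48} (1947), 568--640.

\bibitem[Ber73]{Bers}
L.~Bers, \emph{Fiber spaces over Teichm\"uller spaces}, Acta Math. \textbf{130}
(1973), 89--126.

\bibitem[IO09]{IO}
\"O.~Imamo\u{g}lu and C.~O'Sullivan, \emph{Parabolic, hyperbolic and elliptic
Poincar\'e series}, Acta Arith. \textbf{139} (2009), 199--228; arXiv:0806.4398.

\bibitem[Kir87]{Ki}
A.~A.~Kirillov, \emph{K\"ahler structures on $K$-orbits of the group of
diffeomorphisms of a circle}, Funct. Anal. Appl. \textbf{21} (1987), 122--125.

\bibitem[KY87]{KY}
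A.~A.~Kirillov and D.~V.~Yuriev, \emph{K\"ahler geometry of the
infinite-dimensional homogeneous space
$M=\mathrm{Diff}_+(S^1)/\mathrm{Rot}(S^1)$}, Funct. Anal. Appl. \textbf{21}
(1987), 284--294.

\bibitem[Leh87]{Lehto}
O.~Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Graduate Texts in
Mathematics, vol.~109, Springer, New York, 1987.

\bibitem[Nag88]{Nag2}
S.~Nag, \emph{The complex analytic theory of Teichm\"uller spaces}, Wiley, New
York, 1988.

\bibitem[Nag93]{Nag}
S.~Nag, \emph{On the tangent space to the universal Teichm\"uller space}, Ann.
Acad. Sci. Fenn. Ser. A I Math. \textbf{18} (1993), 377--393.

\bibitem[NV90]{NV}
S.~Nag and A.~Verjovsky, \emph{$\mathrm{Diff}(S^1)$ and the Teichm\"uller
spaces}, Comm. Math. Phys. \textbf{130} (1990), 123--138.

\bibitem[Pat75]{Pa}
S.~J.~Patterson, \emph{A lattice-point problem in hyperbolic space}, Mathematika
\textbf{22} (1975), 81--88.

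\bibitem[Sel56]{Se}
A.~Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric
Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc.
\textbf{20} (1956), 47--87.

\bibitem[TT03]{TT}
L.~A.~Takhtajan and L.-P.~Teo, \emph{Weil-Petersson metric on the universal
Teichm\"uller space I: Curvature properties and Chern forms},
arXiv:math/0312172; published as the first part of Mem. Amer. Math. Soc.
\textbf{183} (2006), no.~861.

\bibitem[Teo04]{Teo}
L.-P.~Teo, \emph{The Velling-Kirillov metric on the universal Teichm\"uller
curve}, J. Anal. Math. \textbf{93} (2004), 271--307. Numbering follows
arXiv:math/0206202.

\bibitem[Vel]{Ve}
J.~A.~Velling, unpublished manuscript, cited here as reported in \cite{Teo}.

\bibitem[Wol86]{Wo}
S.~A.~Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of
curves}, Invent. Math. \textbf{85} (1986), 119--145.

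\end{thebibliography}
\end{document}
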